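\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bH{\mathbb H}
\def\bO{\mathbb O}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fn{\mathfrak n}
\def\fv{\mathfrak v}
\def\fz{\mathfrak z}
\def\su{\mathfrak{su}}
\def\al{\alpha}
\def\la{\lambda}
\def\ph{\varphi}
\def\de{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\bi{\mathbf i}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The Hadamard lemma for nilpotent Gelfand pairs]
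{Nilpotent Gelfand pairs\\ and the generalised Hadamard lemma:\\ a proof by Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Ricci and Yakimova proved a noncommutative Hadamard lemma which yields Taylor expansions of spherical transforms on nilpotent Gelfand pairs satisfying Vinberg's condition. We give a short proof of their theorem, for all their pairs and with the Schwartz norm estimates. The equation is solved in one Hermite eigenspace at a time, and the solutions are controlled by a Gram matrix. In the abelian case its determinant is a nonzero polynomial. In the nonabelian case the product of its nonzero eigenvalues is, after a fixed normalisation, a positive integer. Neither decompositions of tensor products nor theorems on spherical transforms are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Outline and statement of the theorem}\label{sec_intro}

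Let a compact group $K$ act by automorphisms on a connected and simply connected nilpotent Lie group $N$. When the $K$-invariant integrable functions on $N$ commute under convolution, $(N,K)$ is called a {\it nilpotent Gelfand pair}. A finite system $\cD$ of self-adjoint generators of the algebra of left- and $K$-invariant differential operators realises the Gelfand spectrum as a closed subset $\Sigma_\cD$ of a Euclidean space. Fischer and Ricci \cite{FR} conjectured that the spherical transforms of $K$-invariant Schwartz functions are exactly the restrictions of Schwartz functions to $\Sigma_\cD$.

For Heisenberg groups this is the main result of \cite{ADR}, and rank-one actions on the centre are treated in \cite{FR,FRY1}. The papers \cite{FRY3,FRY4} deal with pairs satisfying {\it Vinberg's condition}, i.e., with $\fn/[\fn,\fn]$ irreducible under $K$, where $\fn$ is the Lie algebra of $N$. They require a Taylor expansion of spherical transforms along the most singular part of $\Sigma_\cD$. This expansion comes from the main theorem of \cite{FRY2}, of which we give a new proof.

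The theorem concerns the pairs of Table~\ref{pairs}, which are taken from Vinberg's classification \cite{V}. In each line
$$
\fn=\fv\oplus\fz_0\oplus\check\fz\ ,\qquad \check\fz=\IM\bF\ ,
$$
where $\fz_0\oplus\check\fz$ is the centre and $\check\fz$ is its $K$-fixed part. The parameter satisfies $n\ge4$ at line 1, $n\ge1$ at line 4, and $n\ge2$ elsewhere. The symbol $HS^2_0\bH^n$ stands for the traceless hermitian quaternionic matrices.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r||l|l|l|c|}
\hline
&$K$&$\fv$&$\fz_0$&$\bF$\\
\hline
1&${\rm SO}_n$&$\bR^n$&$\mathfrak{so}_n$&$\bR$\\
2&${\rm SU}_{2n+1}$&$\bC^{2n+1}$&$\Lambda^2\bC^{2n+1}$&$\bR$\\
3&${\rm Sp}_2\times{\rm Sp}_n$&$\bH^2\otimes\bH^n$&$\mathfrak{sp}_2$&$\bR$\\
\hline
4&${\rm U}_{2n+1}$&$\bC^{2n+1}$&$\Lambda^2\bC^{2n+1}$&$\bC$\\
5&${\rm SU}_{2n}$&$\bC^{2n}$&$\Lambda^2\bC^{2n}$&$\bC$\\
6&${\rm U}_n$&$\bC^n$&$\su_n$&$\bC$\\
7&${\rm Sp}_n$&$\bH^n$&$HS^2_0\bH^n$&$\bH$\\
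8&${\rm U}_2\times{\rm SU}_n$&$\bC^2\otimes\bC^n$&$\su_2$&$\bC$\\
9&${\rm U}_2\times{\rm Sp}_n$&$\bC^2\otimes\bC^{2n}$&$\su_2$&$\bC$\\
10&${\rm U}_1\times{\rm Spin}_7$&$\bC\otimes\bO$&$\IM\bO$&$\bC$\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{}\label{pairs}
\end{table}

Set $\check N=N/\exp\fz_0$. We regard $\fv$ as a space of column vectors over $\bF$, with scalars acting on the right and with scalar product $\lan v,w\ran=\RE(v^*w)$. The group $K$ acts on it by $\bF$-linear isometries. In suitable linear coordinates on $\check\fz$, the group $\check N$ is $\fv\times\IM\bF$ with the product
$$
(v,t)(w,t')=\big(v+w,\ t+t'+\IM(v^*w)\big)\ .
$$
Thus $\check N$ is abelian, Heisenberg, or quaternionic Heisenberg. Let $X_w$ be the left-invariant vector field defined by $w\in\fv$. Symmetrisation is the linear map $\Op$, from the algebra $\cP(\fv)$ of complex-valued polynomials on the real space $\fv$ to differential operators on $\check N$, such that
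$$
\Op\big(\lan w,\cdot\ran^m\big)=(-iX_w)^m\ .
$$
It commutes with the action of $K$.

Theorem 7.5 and Corollary 7.6 of \cite{FRY1} provide, for each pair, algebraically independent generators of $\cP(\fv\oplus\fz_0)^K$ which are homogeneous in $v\in\fv$ and in $\zeta\in\fz_0$ separately. Let $\rho_1,\dots,\rho_d$ be those of positive degree in $\zeta$, and let $[j]$ be the degree of $\rho_j$ in $\zeta$. For a multi-index $\al=(\al_1,\dots,\al_d)$, put
$$
[\al]=\sum_j[j]\al_j\ ,\qquad \rho^\al=\prod_j\rho_j^{\al_j}\ ,\qquad
\tilde D_\zeta^\al=\prod_j\Op\big(\rho_j(\cdot,\zeta)\big)^{\al_j}\ .
$$
These are the operators $\tilde D_\zeta^{\al''}$ of \cite{FRY2}, obtained there by symmetrising on $\check N\times\fz_0$ and taking the Fourier transform in $\fz_0$. Other normalisations only multiply them by nonzero constants. We write $\|\ \|_{(p)}$ for the usual increasing family of Schwartz norms.

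\begin{theorem}[{\cite[Theorem 1.1]{FRY2}}]\label{main}
Let $(N,K)$ be a pair in Table~\ref{pairs}. Suppose that
$$
G(v,\zeta,t)=\sum_{|\gamma|=k}\zeta^\gamma G_\gamma(v,t)\ ,\qquad G_\gamma\in\cS(\check N)\ ,
$$
is $K$-invariant. Then
\begin{equation}\label{goal}
G=\sum_{[\al]=k}\tilde D_\zeta^\al H_\al
\end{equation}
for some $H_\al\in\cS(\check N)^K$. Moreover, for every $p$ there are $q=q(k,p)$ and $C_{k,p}$, independent of $G$, such that the $H_\al$ can be chosen with
$$
\|H_\al\|_{(p)}\le C_{k,p}\sum_{|\gamma|=k}\|G_\gamma\|_{(q)}\ .
$$
\end{theorem}

The proof in \cite{FRY2} is the one to which \cite{FRY3,FRY4} refer, and we know of no other. It splits the invariant polynomials into irreducible pieces and computes multiplicities in tensor products case by case. It then shows, by means of the metaplectic representation, that certain operators do not vanish, and it factors polynomials on the Gelfand spectrum. Its analytic part uses the Schwarz--Mather theorem, Whitney's extension theorem, and the validity of the conjecture for $(\check N,K)$.

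None of these steps appears below. After a Fourier transform in $t$, equation \eqref{goal} becomes a family of equations $M^\la h=g$ on $\fv$, with $\la\in\check\fz$. We solve them for $\la=0$ and for two opposite nonzero values of $\la$ by expanding in Hermite functions. All that is needed is that each Hermite component of $g$ have a preimage, with a loss in norm which is polynomial in the degree. The kernel of $M^\la$ never has to be identified. Apart from textbook facts, we use the generators of \cite{FRY1}, which enter the statement itself, and Carcano's multiplicity-free criterion.

Several ingredients have precedents. The operator $M^*M$ is already used in \cite{FRY2}. The separation into a Taylor series at $\la=0$ and a flat remainder follows \cite{G,ADR}. Integrality of the eigenvalues of suitable invariant operators is proved in \cite[Lemma 4.1]{ADR} from the rationality theorem of \cite{BR}, and serves there to interpolate spherical transforms. We derive the version we need by taking traces, and use it to bound eigenvalues from below. The device by which we do so is familiar from L\"uck's approximation theorem \cite{L}. Finally, Lemma~\ref{division} is modelled on H\"ormander's energy inequalities \cite{H}, and it is used in the way Markov's inequality is used in \cite{P}.

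Section~\ref{sec_ab} treats $\la=0$, which gives \eqref{goal} at lines 1--3. Section~\ref{sec_pairs} collects the properties of the other pairs that we need, and Section~\ref{sec_hermite} solves the equation at a fixed $\la\ne0$. In Section~\ref{sec_conclusion} we assemble the solutions and prove the estimates.

\section{Solution of the equation for $\check N$ abelian}\label{sec_ab}

Fix $k$. Let $W$ be the space of homogeneous polynomials of degree $k$ on $\fz_0$, and let $r$ be the number of multi-indices with $[\al]=k$. From now on $\al$ runs over these. We view functions of $(v,\zeta)$ which belong to $W$ for each $v$ as $W$-valued functions of $v$. The quoted result of \cite{FRY1} implies that
\begin{equation}\label{free}
\text{the $\rho^\al$ form a basis of the $\cP(\fv)^K$-module }\big(\cP(\fv)\otimes W\big)^K\ .
\end{equation}
We give $W$ the $K$-invariant hermitian product of $L^2(\mu)$, where $\mu$ is the probability measure proportional to $e^{-|\zeta|^2/2}d\zeta$, and $|\zeta|^2$ is the sum of the squared moduli of the entries of $\zeta$. Set
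$$
\cX=\big(\cS(\fv)^K\big)^r\ ,\qquad \cY=\big(\cS(\fv)\otimes W\big)^K\ .
$$

When $\check N=\fv$, the Fourier transform turns $\tilde D^\al_\zeta$ into multiplication by $\rho^\al$. Hence \eqref{goal} amounts to the next statement, which we shall need for all ten lines.

\begin{proposition}\label{abelian}
For every $g\in\cY$ there is $h=(h_\al)\in\cX$ with $g=\sum_\al\rho^\al h_\al$.
\end{proposition}

Let $\ph(v)=e^{-|v|^2/2}$, and let $E_s$ be the eigenspace of $-\Delta+|v|^2$ with eigenvalue $2s+\dim_\bR\fv$. It is $K$-invariant, and
$$
E_{\le s}=E_0\oplus\dots\oplus E_s=\{P\ph:P\in\cP(\fv),\ \deg P\le s\}\ .
$$
We write $\|\ \|$ for $L^2$-norms, and $A\lesssim B$ for $A\le C(1+s)^CB$, with $C$ independent of $s$ and of the functions involved. The following facts are standard, cf.\ \cite[Appendix to V.3]{RS}.
\begin{enumerate}
\item[(H1)] If $L$ is a fixed differential operator with polynomial coefficients, then $\|Lf\|\lesssim\|f\|$ for $f\in E_{\le s}$.
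\item[(H2)] Let $f_s$ be the component of $f\in L^2(\fv)$ in $E_s$. Then $f\in\cS(\fv)$ if and only if the norms $\sum_s(1+s)^m\|f_s\|$, $m\ge0$, are all finite, and these norms define the topology of $\cS(\fv)$.
\end{enumerate}
In particular, $\sum_sh_s$ converges in $\cS(\fv)$ whenever $h_s\in E_{\le s}$ and $\|h_s\|$ decreases faster than every power of $s$.

\begin{lemma}\label{division}
Let $P$ be a fixed nonzero real polynomial. Then $\|f\|\lesssim\|Pf\|$ for $f\in E_{\le s}$.
\end{lemma}

\begin{proof}
We use induction on $\deg P$, the case of a constant being trivial. Choose a coordinate derivative $\de$ with $\de P\ne0$. Integration by parts and (H1) give
$$
\|(\de P)f\|^2=-\int_\fv P\,\de\big((\de P)|f|^2\big)
\le\|Pf\|\,\big\|(\de^2P)f+2(\de P)\de f\big\|\lesssim\|Pf\|\,\|f\|\ .
$$
By induction $\|f\|^2\lesssim\|(\de P)f\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
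Define $B(v):\bC^r\to W$ by $B(v)c=\sum_\al c_\al\rho^\al(v,\cdot)$. The Gram matrix $B^*B$ has entries in the integral domain $\cP(\fv)^K$, and its determinant $\delta$ is a real polynomial. If $\delta$ were zero, some nonzero vector $Q$ with entries in $\cP(\fv)^K$ would satisfy $B^*BQ=0$. Then $BQ=0$, contrary to \eqref{free}. So $\delta\ne0$.

The Hermite component $g_s$ of $g$ is $\ph$ times an element of $(\cP(\fv)\otimes W)^K$ of degree at most $s$ in $v$. By \eqref{free} and the homogeneity of the $\rho^\al$, we have $g_s=Bh_s$ with $h_s\in(E_{\le s}^K)^r$. Cramer's rule gives
$$
\delta h_s=\adj(B^*B)\,B^*g_s\ .
$$
Hence $\|h_s\|\lesssim\|\delta h_s\|\lesssim\|g_s\|$, by Lemma~\ref{division} and (H1). By (H2), the series $h=\sum_sh_s$ converges in $\cX$, and $Bh=g$.
\end{proof}

\begin{rmk}
Since $\delta\ne0$, the solution $h$ is unique. By the open mapping theorem it depends linearly and continuously on $g$. This recovers \cite[Proposition 2.1]{FRY2}, which is deduced there from the Schwarz--Mather theorem.
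\end{rmk}

\section{$\check N$ nonabelian: properties of the pairs}\label{sec_pairs}

We turn to lines 4--10. Table~\ref{generators} lists the $\rho_j$, as given in \cite[Theorem 7.5]{FRY1}. At lines 8 and 9, $v$ is a matrix with two rows. At line 10, $v=x+iy$ with $x,y\in\bO$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|l|}
\hline
&independent of $v$&quadratic in $v$\\
\hline
4&$\tr\big((\bar\zeta\zeta)^l\big)$, $1\le l\le n$&$v^*(\bar\zeta\zeta)^lv$, $1\le l\le n$\\
5&$\tr\big((\bar\zeta\zeta)^l\big)$, $1\le l<n$; $\Pf\zeta$, $\overline{\Pf\zeta}$&$v^*(\bar\zeta\zeta)^lv$, $1\le l<n$\\
6&$\tr\big((i\zeta)^l\big)$, $2\le l\le n$&$v^*(i\zeta)^lv$, $1\le l<n$\\
7&$\tr(\zeta^l)$, $2\le l\le n$&$v^*\zeta^lv$, $1\le l<n$\\
8, 9&$|\zeta|^2$&$i\tr(v^*\zeta v)$\\
10&$|\zeta|^2$&$\RE\big(\zeta(x\bar y)\big)$\\
\hline
\end{tabular}
\end{center}
\medskip
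\caption{}\label{generators}
\end{table}

Write $\bi$ for the imaginary unit of $\bC\subseteq\bF$, regarded as a point of $\check\fz$. Right multiplication by $\bi$ identifies $\fv$ with $\bC^\kappa$, and then $K$ acts unitarily. At line 7 we use the decomposition $\bH^n=\bC^n\oplus\mathbf j\,\bC^n$. Let $v_j=x_j+iy_j$ be the standard coordinates on $\bC^\kappa$. As coordinates on $\fz_0$ we take a maximal independent set of real components of the entries of $\zeta$.

\begin{lemma}\label{properties}
At lines 4--10 the following statements hold.
\begin{enumerate}
\item[\rm(i)] Each $\rho_j$ satisfies $\rho_j(vu,\zeta)=|u|^{2m_j}\rho_j(v,\zeta)$ for $u\in\bF$, with $m_j\in\{0,1\}$.
\item[\rm(ii)] The $\rho_j$ have coefficients in $\bQ(i)$, and the moments of $\mu$ are rational.
\item[\rm(iii)] $K$ is connected and acts without multiplicities on the holomorphic polynomials on $\bC^\kappa$.
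\item[\rm(iv)] $K$ has a maximal torus $T$ whose weight spaces in the homogeneous holomorphic polynomials of each degree are spanned by polynomials with coefficients in $\bQ(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first assertion of (ii) are read from Table~\ref{generators}. For (i) at line 10, note that $\RE(\zeta(x\bar y))$ is an alternating bilinear form in $x,y$. The Gaussian measure $\mu$ has a rational covariance matrix, hence rational moments.

The groups in Table~\ref{pairs} are connected. The Heisenberg group $\bC^\kappa\times\bR\bi$ is a quotient of $N$ by a $K$-invariant central subgroup, so it forms a Gelfand pair with $K$. By Carcano's criterion \cite{C,BJR}, a compact subgroup of ${\rm U}_\kappa$ has this property exactly when it acts without multiplicities on the holomorphic polynomials. This gives (iii).

For (iv), it suffices to diagonalise $T$ on $\bC^\kappa$ by a basis in $\bQ(i)^\kappa$. At lines 4--9 the usual torus is already diagonal. At line 10, let $L_1,\dots,L_7$ be the left multiplications by the imaginary octonion units. The products $L_aL_b$, $a<b$, span $\mathfrak{spin}_7$, and the Lie algebra of a maximal torus of $K$ is spanned by $iI$, $L_1L_2$, $L_3L_4$, $L_5L_6$. These commuting matrices have entries in $\bZ[i]$ and square $-I$, so they are simultaneously diagonalisable over $\bQ(i)$.
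\end{proof}

The individual lines of the tables will play no further role.

Take the Fourier transform in $t$, with dual variable $\la\in\check\fz$. It replaces $X_w$ by the operator
$$
X_w^\la=\de_w+i\lan\la,v^*w\ran
$$
on $\fv$. Accordingly, it replaces $\Op$ by a map $\Op_\la$, and $\tilde D_\zeta^\al$ by an operator $M^\la_\al:\cS(\fv)\to\cS(\fv)\otimes W$ which commutes with $K$. Define
$$
M^\la:\cX\longrightarrow\cY\ ,\qquad M^\la h=\sum_\al M_\al^\la h_\al\ .
$$
This operator is a polynomial in $\la$. By Proposition~\ref{abelian} and a Fourier transform in $v$, the operator $M^0$ is surjective.

For $u\in\bF\setminus\{0\}$ put $S_uf(v)=f(vu)$. The operator $S_u$ commutes with $K$. Since $\lan u\la\bar u,v^*w\ran=\lan\la,(vu)^*(wu)\ran$, we have $X_w^{u\la\bar u}S_u=S_uX_{wu}^\la$. Since $\lan wu,v\ran=\lan w,v\bar u\ran$, it follows that
$$
\Op_{u\la\bar u}(P)\,S_u=S_u\Op_\la(S_{\bar u}P)\ ,\qquad P\in\cP(\fv)\ .
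$$
Setting $m_\al=\sum_jm_j\al_j$, we obtain from Lemma~\ref{properties}(i)
\begin{equation}\label{scaling}
M_\al^{u\la\bar u}S_u=|u|^{2m_\al}S_uM_\al^\la\ .
\end{equation}

\section{Hermite analysis of $K$-equivariant functions on $\fv$}\label{sec_hermite}

The central step of the proof is the following.

\begin{proposition}\label{inverse}
For $\la=\pm\bi$, the operator $M^\la:\cX\to\cY$ has a continuous linear right inverse.
\end{proposition}

Replacing the coordinates $v_j$ by their conjugates interchanges the two signs and preserves Lemma~\ref{properties}. We therefore take $\la=\bi$ and drop it from the notation. The proof comes at the end of the section.

\subsection{Creation and annihilation operators}

The operators $X_w^{\bi}$ for the coordinate directions are $\de_{x_j}-iy_j$ and $\de_{y_j}+ix_j$. Set
$$
a_j=\de_{v_j}+\tfrac12\bar v_j\ ,\qquad a_j^*=-\de_{\bar v_j}+\tfrac12v_j\ ,\qquad b_j^*=-\de_{v_j}+\tfrac12\bar v_j\ .
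$$
Then $\Op_\bi(v_j)=2ia_j^*$ and $\Op_\bi(\bar v_j)=-2ia_j$, so that
\begin{equation}\label{quadratic}
\Op_\bi(v_j\bar v_l)=2(a_j^*a_l+a_la_j^*)\ .
\end{equation}
Call a product of operators $a_j$ and $a_j^*$ {\it balanced} if it has equally many factors of each kind. By Lemma~\ref{properties}(i), each generator that depends on $v$ is, for fixed $\zeta$, a combination of the $v_j\bar v_l$. By Lemma~\ref{properties}(ii), therefore,
\begin{equation}\label{balanced}
M_\al=\sum_{|\gamma|=k}\zeta^\gamma M_{\al\gamma}\ ,
\end{equation}
where each $M_{\al\gamma}$ is a $\bQ(i)$-linear combination of balanced products.

The operators $a_j^*$ and $b_j^*$ equal $\frac12(x_j-\de_{x_j})\pm\frac i2(y_j-\de_{y_j})$, so they form a basis of the space of creation operators of the harmonic oscillator. In particular, balanced products preserve each $E_s$. The $b_l^*$ commute with all $a_j$ and $a_j^*$, and for a holomorphic polynomial $P$ we have
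\begin{equation}\label{fock}
a_j^*(P\ph)=v_jP\ph\ ,\qquad a_j(P\ph)=(\de_{v_j}P)\ph\ .
\end{equation}
Let $F_s$ consist of the functions $P\ph$ with $P$ holomorphic and homogeneous of degree $s$. The monomials of degree $s$ in the creation operators, applied to $\ph$, form a basis of $E_s$. Hence
\begin{equation}\label{copies}
E_s=\bigoplus_{|\nu|\le s}(b^*)^\nu F_{s-|\nu|}\ ,
\end{equation}
and $(b^*)^\nu$ is injective on $F_{s-|\nu|}$.

\subsection{Solvability in each Hermite eigenspace}

\begin{lemma}\label{onto}
For every $s$, $M$ maps $(E_s^K)^r$ onto $(E_s\otimes W)^K$.
\end{lemma}

\begin{proof}
We test $M$ on the Gaussian $\ph^2$ instead of $\ph$. For every $P\in\cP(\fv)$,
$$
a_j^*(P\ph^2)=\big(\tfrac32v_jP-\de_{\bar v_j}P\big)\ph^2\ ,\qquad
a_j(P\ph^2)=\big(-\tfrac12\bar v_jP+\de_{v_j}P\big)\ph^2\ .
$$
It follows from \eqref{quadratic} that
$$
M_\al(P\ph^2)=\big((-3)^{m_\al}\rho^\al P+\text{terms of lower degree in }v\big)\ph^2\ .
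$$

Let $Q\in(\cP(\fv)\otimes W)^K$. By \eqref{free}, its part of highest degree in $v$ is $\sum_\al\rho^\al P_\al$, where the $P_\al\in\cP(\fv)^K$ are homogeneous and all nonzero terms have the same degree. Then
$$
Q\ph^2-\sum_\al(-3)^{-m_\al}M_\al(P_\al\ph^2)=Q'\ph^2\ ,
$$
with $Q'\in(\cP(\fv)\otimes W)^K$ of lower degree in $v$. By induction, $Q\ph^2\in M\cX$.

By (H2) and a dilation, $\cP(\fv)\ph^2$ is dense in $\cS(\fv)$. Averaging over $K$, we see that the functions $Q\ph^2$ are dense in $\cY$, and so is $M\cX$. The projection onto $E_s$ is continuous and commutes with $K$ and with $M$. Hence the image of $(E_s^K)^r$ is dense in the finite-dimensional space $(E_s\otimes W)^K$.
\end{proof}

\subsection{The nonzero eigenvalues of $M^*M$}

By Lemma~\ref{properties}(iii), $F_s$ is a sum of mutually inequivalent irreducible $K$-modules.

\begin{lemma}\label{integers}
Let $D$ be a $\bZ[i]$-linear combination of balanced products, and suppose that $D$ commutes with $K$. Then $D$ acts on each irreducible summand $V$ of $F_s$ as a scalar $c_V\in\bZ[i]$.
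\end{lemma}

\begin{proof}
By Schur's lemma, $D$ acts on $V$ as a scalar $c_V$. By \eqref{fock}, the matrix of $D$ in the monomial basis of $F_s$ has entries in $\bZ[i]$. So $c_V$ is an algebraic integer, and it remains to prove that $c_V\in\bQ(i)$.

Each weight space $F_s^\chi$ of $T$ is preserved by $D$, and Lemma~\ref{properties}(iv) gives
$$
\sum_Vc_V\dim V^\chi=\tr\big(D|_{F_s^\chi}\big)\in\bQ(i)\qquad\text{for every }\chi\ .
$$
This is a linear system over $\bQ(i)$ for the $c_V$. Since $K$ is connected, the characters of the modules $V$ have linearly independent restrictions to $T$. The system therefore has only one complex solution, and this solution lies in $\bQ(i)$.
\end{proof}

We now let $M$ act on all of $E_s^r$, with values in $E_s\otimes W$.

\begin{lemma}\label{gap}
Every nonzero eigenvalue $\theta$ of $M^*M$ on $E_s^r$ satisfies $\theta^{-1}\lesssim1$.
\end{lemma}

\begin{proof}
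By \eqref{balanced}, $M^*M$ is the $r\times r$ matrix with entries
$$
M_\al^*M_\beta=\sum_{\gamma,\gamma'}\Big(\int\zeta^{\gamma+\gamma'}d\mu\Big)M_{\al\gamma}^*M_{\beta\gamma'}\ .
$$
These entries commute with $K$, and by Lemma~\ref{properties}(ii) they are $\bQ(i)$-linear combinations of balanced products. Let $c$ be a positive integer which clears all the denominators. It does not depend on $s$.

The entries also commute with the $b_l^*$. By \eqref{copies}, $\theta$ is thus an eigenvalue of $M^*M$ on $F_{s'}^r$ for some $s'\le s$, and hence on $V^r=V\otimes\bC^r$ for some irreducible summand $V$ of $F_{s'}$. By Lemma~\ref{integers}, $cM^*M$ acts on this space as $I\otimes\Gamma$, where $\Gamma$ is a positive semidefinite $r\times r$ matrix with entries in $\bZ[i]$.

Up to sign, the product of the nonzero eigenvalues of $\Gamma$ is a coefficient of its characteristic polynomial. So this product is a positive integer. By (H1), no eigenvalue of $\Gamma$ exceeds $C(1+s)^C$, for a fixed $C\ge1$. Consequently
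$$
c\,\theta\ge\big(C(1+s)^C\big)^{1-r}\ .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Let $g=\sum_sg_s$ be the Hermite expansion of $g\in\cY$. By Lemma~\ref{onto}, the equation $Mh_s=g_s$ has solutions in $(E_s^K)^r$. Take the one of least norm. It depends linearly on $g_s$ and is orthogonal to the kernel of $M^*M$ in $(E_s^K)^r$, a space preserved by $M^*M$. Lemma~\ref{gap} gives
$$
\|h_s\|^2\lesssim\lan M^*Mh_s,h_s\ran=\|g_s\|^2\ .
$$
By (H2), the formula $Rg=\sum_sh_s$ defines a continuous linear map $R:\cY\to\cX$, and $MRg=g$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

We first prove \eqref{goal} at lines 4--10. Let $g(\la)\in\cY$ be the Fourier transform of $G$ in $t$. We must find $h(\la)\in\cX$, a Schwartz function of $(v,\la)$, such that
\begin{equation}\label{family}
M^\la h(\la)=g(\la)\qquad\text{for all }\la\in\check\fz\ .
\end{equation}

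\subsection{Removing the Taylor series at $\la=0$}

Write $M^\la$ as a finite sum $M^0+\sum_{\sigma\ne0}\la^\sigma M^{(\sigma)}$, and let $\sum_\nu\la^\nu g^{(\nu)}$ be the Taylor series of $g$ at $\la=0$. Each $M^{(\sigma)}$ maps $\cX$ into $\cY$, and each $g^{(\nu)}$ is in $\cY$. Since $M^0$ is surjective, we can choose $h^{(\nu)}\in\cX$, by induction on $|\nu|$, so that
$$
M^0h^{(\nu)}=g^{(\nu)}-\sum_{0\ne\sigma\le\nu}M^{(\sigma)}h^{(\nu-\sigma)}\ .
$$

We sum this formal solution by Borel's method. Take $\eta\in C_c^\infty(\check\fz)$ equal to 1 near 0, and set
$$
h^\sharp(\la)=\sum_\nu\eta(\la/\varepsilon_\nu)\,\la^\nu h^{(\nu)}\ .
$$
Here $\varepsilon_0=1$, and for $\nu\ne0$ we choose $\varepsilon_\nu>0$ so small that the corresponding term has Schwartz norm $\|\ \|_{(|\nu|-1)}$ at most $2^{-|\nu|}$. The series converges in the Schwartz topology, and $g(\la)-M^\la h^\sharp(\la)$ has zero Taylor series at $\la=0$.

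It is therefore enough to solve \eqref{family} when $g$ is {\it flat}, i.e., Schwartz and vanishing to infinite order on $\la=0$. By Taylor's formula, the flat functions are precisely the extensions by zero of those smooth functions on $\{\la\ne0\}$ whose derivatives of all orders are $O(\omega^{-m})$ for every $m$, where
$$
\omega(v,\la)=|v|+|\la|+|\la|^{-1}\ .
$$

\subsection{Flat data}

Flatness is preserved under multiplication by homogeneous functions of $\la$ which are smooth for $\la\ne0$. Using a partition of unity with two terms on the unit sphere of $\check\fz$, we may assume that $g(\la)=0$ on an open conic neighbourhood $U$ of $-\la_0$, where $\la_0$ is $\bi$ or $-\bi$. Off the closed ray through $-\la_0$, define
$$
e(\la)=|\la|-\la\la_0\in\bF\ ,\qquad u(\la)=|\la|^{1/2}\frac{e(\la)}{|e(\la)|}\ .
$$
The function $u$ is smooth, nowhere zero, and homogeneous of degree $1/2$. For $\bF=\bC$ it is just $|\la|^{1/2}$. Since $e\la_0=|\la|\la_0+\la=|\la|^{-1}\la e$, we have $u\la_0\bar u=\la$.

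Let $R=(R_\al)$ be the right inverse of $M^{\la_0}$ given by Proposition~\ref{inverse}. Set
\begin{equation}\label{solution}
h_\al(\la)=|\la|^{-m_\al}\,S_{u(\la)}\,R_\al\,S_{u(\la)}^{-1}\,g(\la)\ ,
\end{equation}
and $h_\al(\la)=0$ on the excluded ray. Then $h(\la)\in\cX$, and \eqref{family} follows from \eqref{scaling}.

Each operation in \eqref{solution} preserves the class of flat functions which vanish for $\la\in U$. Indeed, outside $U$ all derivatives of $u(\la)^{\pm1}$ are bounded by constant multiples of powers of $\omega$, and
$$
\omega(v,\la)^{1/2}\le\omega\big(vu(\la)^{\pm1},\la\big)\le\omega(v,\la)^2\ .
$$
So the chain rule gives the claim for $S_{u(\la)}^{\pm1}$. The operator $R_\al$ is linear, continuous and independent of $\la$. It therefore commutes with derivatives in $\la$, and each Schwartz norm in $v$ of the image is bounded by a Schwartz norm of the argument. The factor $|\la|^{-m_\al}$ is homogeneous. Thus $h$ is flat, and in particular Schwartz. This proves \eqref{goal} at lines 4--10.

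\subsection{The norm estimates}

For every line of Table~\ref{pairs}, we now know that the continuous linear map
$$
\big(\cS(\check N)^K\big)^r\longrightarrow\big(\cS(\check N)\otimes W\big)^K\ ,\qquad (H_\al)\longmapsto\sum_\al\tilde D_\zeta^\al H_\al\ ,
$$
is surjective. Both spaces are Fr\'echet spaces, so the map is open. Given $p$, the image of $\{\max_\al\|H_\al\|_{(p)}<1\}$ therefore contains $\{\sum_\gamma\|G_\gamma\|_{(q)}\le\varepsilon\}$ for some $q$ and some $\varepsilon>0$. By homogeneity, the estimate of Theorem~\ref{main} holds with $C_{k,p}=1/\varepsilon$. This completes the proof of the theorem.\qed

\end{document}
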